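\documentclass{siamltex}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{remark}[theorem]{Remark}
\newcommand{\pu}{\bm{p}_{\text{unif}}}

\title{Global stability, oscillations, and localization in nonlinear random walks on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a nonlinear random walk, walkers are drawn to or repelled from nodes according to how crowded those nodes are. On a regular network, linearization determines when the uniform state withstands small perturbations, but convergence from arbitrary initial conditions has been established only for weak bias. Here we give a global analysis for exponential bias of any strength $\alpha$. We construct a Lyapunov function and prove that on every connected, non-bipartite, undirected network each orbit converges to a fixed point or a period-two orbit, and to a fixed point if $\alpha\ge0$. For regular networks with negative bias we prove that the uniform state is globally stable exactly up to and including its period-doubling point, so this transition has no hysteresis. For positive bias, global stability ends far earlier than linear stability. With $N$ nodes, $M$ links, and degree $o(N/\log N)$, it ends at $N\alpha=\log M+\log\log M+1+o(1)$, and beyond this value every link supports a localized pattern. For arbitrary degree we determine the critical value of $N\alpha$ up to an additive constant.
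\end{abstract}

\begin{keywords}
Nonlinear random walks, global stability, Lyapunov functions, pattern formation
\end{keywords}

\begin{AMS}
05C81, 37B25, 39A30, 60J10
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Global stability in nonlinear random walks}{Global stability in nonlinear random walks}

\section{Introduction}\label{sec:01}

Much of the usefulness of random walks on networks rests on a global convergence theorem: on a primitive network, every initial distribution relaxes to the same stationary distribution~\cite{Masuda}. This guarantee is lost when walkers respond to one another, as they do when resources are steered towards rich or poor institutions. The transition probabilities then depend on the occupation probabilities, and the walk becomes a nonlinear map. Simulations of such maps show multistability and period doubling~\cite{SA}, quasi-periodicity on directed networks~\cite{S20}, and chaos under non-monotonic bias~\cite{S21}.

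Rigorous convergence results have been confined to weak bias. Akian, Gaubert, and Ninove~\cite{AGN} studied the positively biased walk as a model of web ranking. They proved global convergence for sufficiently weak bias, and multiplicity of fixed points for strong bias on networks with at least two self-loops. They also located the loss of uniqueness for the all-ones adjacency matrix, where the critical inverse temperature is logarithmic in the network size. Skardal and Adhikari~\cite{SA} proved global convergence for sufficiently weak bias of either sign, and saw no second period doubling in their simulations. Closest to the present work, Skardal~\cite{S22} computed the Jacobian spectrum of the uniform state on regular networks. This gives an interval $\alpha_p<\alpha<\alpha_t$ of linear stability for the bias parameter. Simulations in~\cite{S22} also show localized patterns well inside this interval, so the spectrum does not by itself tell us where orbits go.

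In this paper we pass from linear to global stability. We first show that on undirected networks, regular or not, every orbit converges to period one or two, whatever the value of $\alpha$. We then determine how far the global stability of the uniform state extends on regular networks. For negative bias it holds if and only if $\alpha\ge\alpha_p$. For positive bias it ends at a value of order $(\log N)/N$, which we compute asymptotically, whereas $\alpha_t$ always exceeds $1/2$. The first of these results parallels the period-two theorems for symmetric threshold and neural networks~\cite{GO,MW}. Its proof draws on the idea of alternating entropy minimization~\cite{CT} and on the {\L}ojasiewicz method for descent iterations~\cite{AMA}.

The paper proceeds as follows. Section~\ref{sec:02} sets up the model and recalls its linear theory. Section~\ref{sec:03} proves convergence on undirected networks. Section~\ref{sec:04} treats negative bias on regular networks, and section~\ref{sec:05} treats positive bias. Section~\ref{sec:06} discusses the results and what they leave open.

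\section{Preliminaries and Nonlinear Random Walks}\label{sec:02}

We define the dynamics (subsection~\ref{sec:02:01}) and then state what is known from linearization (subsection~\ref{sec:02:02}).

\subsection{Nonlinear Random Walks}\label{sec:02:01}

Throughout, the $N\times N$ adjacency matrix $A$ is symmetric, non-negative, and primitive. That is, the network is undirected, connected, and non-bipartite, and it may be weighted. We write $\Delta$ for the simplex of probability vectors and $\Delta^\circ$ for those with positive entries. Open sets are taken relative to $\Delta$, logarithms are natural, and $0\log0=0$.

\begin{definition}[Nonlinear Random Walk with Exponential Bias]\label{def:walk}
Let $\alpha\in\mathbb{R}$ and $\beta=N\alpha$. For $\bm{p}\in\Delta$, the flux from node $j$ to node $i$ is
\begin{align}
q_{ij}(\bm{p})=\frac{A_{ij}e^{\beta p_i}}{Z_j(\bm{p})}\,p_j,\qquad\text{where}\qquad Z_j(\bm{p})=\sum_{l=1}^NA_{lj}e^{\beta p_l}.
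\end{align}
The nonlinear random walk is the iteration $\bm{p}(t+1)=F(\bm{p}(t))$, with $F_i(\bm{p})=\sum_jq_{ij}(\bm{p})$.
\end{definition}

This is the model of~\cite{S22}, with the same scaling of $\alpha$. The matrix $q(\bm{p})$ has column sums $\bm{p}$ and row sums $F(\bm{p})$. We call a fixed point {\it globally stable} if it is Lyapunov stable and every orbit in $\Delta$ converges to it.

\begin{remark}\label{rem:pos}
There is a $\kappa>0$ such that $q_{ij}(\bm{p})\ge\kappa A_{ij}p_j$ on $\Delta$. If $A^m$ has positive entries, then $p_i(t)\ge\kappa^m\min_{j,l}(A^m)_{jl}$ for all $i$ and $t\ge m$. Every orbit therefore enters and remains in a compact subset of $\Delta^\circ$.
\end{remark}

\subsection{Linear Stability of the Uniform State}\label{sec:02:02}

We call the network {\it regular} if, in addition, it is unweighted, has no self-loops, and all its nodes have the same degree $k\ge2$. It then has $M=Nk/2$ links. The eigenvalues of $P=A/k$ satisfy $1=\mu_1>\mu_2\ge\dots\ge\mu_N>-1$, and $\mu_N<0$ since $P$ has trace zero.

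It is shown in~\cite{S22} that the uniform state $\pu=\bm{1}/N$ is a fixed point on a regular network, with
\begin{align}
DF(\pu)=P+\alpha(I-P^2).\label{eq:jac}
\end{align}
Each eigenvalue $\mu$ of $P$ gives an eigenvalue $\lambda$ of \eqref{eq:jac} satisfying $1+\lambda=(1+\mu)[1+\alpha(1-\mu)]$ and $1-\lambda=(1-\mu)[1-\alpha(1+\mu)]$. Thus all non-trivial eigenvalues lie in $(-1,1)$ precisely when $\alpha_p<\alpha<\alpha_t$, where
\begin{align}
\alpha_p=-\frac{1}{1-\mu_N}\in\left(-1,-\tfrac12\right),\qquad\alpha_t=\frac{1}{1+\mu_2}>\tfrac12.\label{eq:thresholds}
\end{align}

\section{Convergence on Undirected Networks}\label{sec:03}

Regularity is not assumed in this section. We construct a Lyapunov function (subsection~\ref{sec:03:01}) and then describe the possible limits (subsection~\ref{sec:03:02}).

\subsection{A Lyapunov Function}\label{sec:03:01}

Define
\begin{align}
E(\bm{p})=\sum_{j=1}^Np_j\log\frac{p_j}{Z_j(\bm{p})}.\label{eq:E}
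\end{align}
This function is continuous on $\Delta$ and real analytic on $\Delta^\circ$. Its decrease in one step turns out to be the relative entropy between the current flux and the reversal of the next flux.

\begin{lemma}[Dissipation Identity]\label{lem:diss}
Let $\bm{x}\in\Delta^\circ$ and $\bm{y}=F(\bm{x})$, and set
\begin{align}
\phi_j=\log\frac{x_j}{Z_j(\bm{x})}-\beta y_j,\qquad\psi_i=\log\frac{y_i}{Z_i(\bm{y})}-\beta x_i.
\end{align}
Then $\partial_jE(\bm{x})=\phi_j+1$, and
\begin{align}
\log\frac{q_{ij}(\bm{x})}{q_{ji}(\bm{y})}&=\phi_j-\psi_i\qquad\text{whenever }A_{ij}>0,\label{eq:ratio}\\
E(\bm{x})-E(\bm{y})&=\sum_{i,j:\,A_{ij}>0}q_{ij}(\bm{x})\log\frac{q_{ij}(\bm{x})}{q_{ji}(\bm{y})}\ge\frac12\bigg(\sum_{i,j}|q_{ij}(\bm{x})-q_{ji}(\bm{y})|\bigg)^2.\label{eq:diss}
\end{align}
Moreover, for every $\bm{p}\in\Delta$,
\begin{align}
E(\bm{p})-E(F(\bm{p}))\ge\tfrac12\|F^2(\bm{p})-\bm{p}\|_1^2.\label{eq:twostep}
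\end{align}
\end{lemma}
\begin{proof}
The formula for $\partial_jE$ follows from $\sum_lx_l\,\partial_j\log Z_l(\bm{x})=\beta y_j$. Equation~\eqref{eq:ratio} holds because $A_{ij}=A_{ji}$. Multiplying it by $q_{ij}(\bm{x})$ and summing gives $\sum_jx_j\phi_j-\sum_iy_i\psi_i$. The two terms $\beta\,\bm{x}\cdot\bm{y}$ cancel, which leaves $E(\bm{x})-E(\bm{y})$. The inequality in \eqref{eq:diss} is Pinsker's inequality. Finally, $\sum_iq_{ij}(\bm{x})=x_j$ and $\sum_iq_{ji}(\bm{y})=F_j(\bm{y})$. The triangle inequality therefore gives \eqref{eq:twostep} on $\Delta^\circ$, and it extends to $\Delta$ by continuity.
\end{proof}

To obtain convergence we use the {\L}ojasiewicz inequality~\cite{Loj,AMA}: if $g$ is real analytic near a point $\bm{x}_0$, then there are $C>0$ and $\vartheta\in(0,1)$ such that $|g(\bm{x})-g(\bm{x}_0)|^\vartheta\le C\|\nabla g(\bm{x})\|$ near $\bm{x}_0$.

\begin{theorem}[Convergence to Period One or Two]\label{thm:conv}
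For every $\alpha\in\mathbb{R}$ and $\bm{p}(0)\in\Delta$, the limits $\bm{x}=\lim_{t\to\infty}\bm{p}(2t)$ and $\bm{y}=\lim_{t\to\infty}\bm{p}(2t+1)$ exist. They satisfy $F(\bm{x})=\bm{y}$ and $F(\bm{y})=\bm{x}$.
\end{theorem}
\begin{proof}
The sequence $E(\bm{p}(t))$ decreases to a limit $E_\infty$. Put $\epsilon_t=E(\bm{p}(t))-E_\infty$ and $d_t=(\epsilon_t-\epsilon_{t+1})^{1/2}$. By \eqref{eq:twostep} and the continuity of $F$, it suffices to show that $\sum_td_t<\infty$. This is clear if some $\epsilon_t$ vanishes, so we assume that none does.

By Remark~\ref{rem:pos}, the fluxes along links are bounded away from zero for large $t$. Applying \eqref{eq:ratio} and \eqref{eq:diss} at $\bm{p}(t)$ then gives $|\phi_j-\psi_i|\le C_1d_t$ whenever $A_{ij}>0$, with $C_1$ independent of $t$. Hence $|\phi_j-\phi_l|\le2C_1d_t$ if $j$ and $l$ have a common neighbor. By primitivity, any two nodes are joined by a walk of even length. The gradient of the restriction of $E$ to $\Delta$, which is the projection of $\bm{\phi}$ orthogonal to $\bm{1}$, therefore has norm at most $C_2d_t$ at $\bm{p}(t)$.

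The limit set of the orbit is a compact subset of $\Delta^\circ$ on which $E=E_\infty$. Cover it by finitely many neighborhoods on which the {\L}ojasiewicz inequality holds for this restriction, and let $\vartheta$ be the largest of the exponents. For large $t$ we obtain $\epsilon_t^\vartheta\le C_3d_t$. By concavity,
\begin{align}
\epsilon_t^{1-\vartheta}-\epsilon_{t+1}^{1-\vartheta}\ge(1-\vartheta)\epsilon_t^{-\vartheta}d_t^2\ge\frac{1-\vartheta}{C_3}\,d_t.
\end{align}
The left side telescopes, so $\sum_td_t<\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:conv} rules out higher periods, quasi-periodicity, and chaos. It explains why no second period doubling was seen in~\cite{SA}, and why the richer dynamics in~\cite{S20,S21} involve directed links or a different bias function.
\end{remark}

\subsection{Fixed Points and Period-Two Orbits}\label{sec:03:02}

The sign of the bias restricts which limits can occur.

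\begin{proposition}[Structure of the Limits]\label{prop:limits}
If $F(\bm{x})=\bm{y}$ and $F(\bm{y})=\bm{x}$, then there is a $c>0$ such that
\begin{align}
x_i=c\,e^{\beta y_i}Z_i(\bm{x}),\qquad y_i=c\,e^{\beta x_i}Z_i(\bm{y}),\qquad i=1,\dots,N.\label{eq:cycle}
\end{align}
If $\alpha\ge0$, then $\bm{x}=\bm{y}$, so every orbit converges to a fixed point. If $\alpha\le0$, then $F$ has exactly one fixed point.
\end{proposition}
\begin{proof}
Both points lie in $\Delta^\circ$ by Remark~\ref{rem:pos}, and $E(\bm{x})=E(\bm{y})$. By Lemma~\ref{lem:diss}, $\phi_j=\psi_i$ whenever $A_{ij}>0$. By primitivity, all entries of $\bm{\phi}$ and $\bm{\psi}$ equal one constant $\log c$. This is \eqref{eq:cycle}.

Let $\beta\ge0$ and suppose that $\bm{x}\ne\bm{y}$. Choose $i$ to maximize $x_i-y_i$, and call the maximum $d>0$. Then $Z_i(\bm{x})\le e^{\beta d}Z_i(\bm{y})$, so \eqref{eq:cycle} gives $x_i/y_i=e^{-\beta d}Z_i(\bm{x})/Z_i(\bm{y})\le1$, a contradiction.

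Let $\beta\le0$. A fixed point exists by Brouwer's theorem. By \eqref{eq:cycle}, the flux of a fixed point $\bm{p}$ has the form $q_{ij}=cA_{ij}e^{\beta(p_i+p_j)}$. For two fixed points $\bm{p}$ and $\bm{p}'$, both fluxes have total mass one, so
\begin{align}
0\le\sum_{i,j:\,A_{ij}>0}(q_{ij}-q'_{ij})\log\frac{q_{ij}}{q'_{ij}}=2\beta\|\bm{p}-\bm{p}'\|_2^2\le0.
\end{align}
Thus $q=q'$, and hence $\bm{p}=\bm{p}'$.
\end{proof}

\begin{corollary}[Criterion for Global Stability]\label{cor:crit}
A fixed point $\bm{p}^*$ is globally stable if and only if it is the only solution of $F^2(\bm{p})=\bm{p}$ in $\Delta$.
\end{corollary}
\begin{proof}
Necessity is clear. If $\bm{p}^*$ is the only solution, then it attracts every orbit by Theorem~\ref{thm:conv}. By \eqref{eq:twostep}, every minimizer of $E$ solves $F^2(\bm{p})=\bm{p}$, so $\bm{p}^*$ is the unique minimizer. The sets $\{E<E(\bm{p}^*)+\epsilon\}$ are then forward-invariant neighborhoods that shrink to $\bm{p}^*$ as $\epsilon\to0$.
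\end{proof}

\section{Global Stability and the Onset of Oscillations}\label{sec:04}

From now on the network is regular. For negative bias, Corollary~\ref{cor:crit} leaves us with the task of excluding period-two orbits of any amplitude when $\alpha\ge\alpha_p$. We will attach to each node a quantity that is non-negative, and positive if that node oscillates (subsection~\ref{sec:04:01}). The spectrum of $P$ will then force the sum of these quantities to be non-positive (subsection~\ref{sec:04:02}).

\subsection{An Inequality at a Single Node}\label{sec:04:01}

For $d>0$ we write
\begin{align}
z=\tanh^2d,\qquad w=1-z,\qquad B=d\coth d,\qquad J=zB-\log\cosh d.
\end{align}
Then $B>1$, and
\begin{align}
zB=d\tanh d=\sum_{n\ge1}\frac{z^n}{2n-1},\qquad J=\sum_{n\ge1}\frac{z^n}{2n(2n-1)}.
\end{align}
In particular,
\begin{align}
\frac z2+\frac{z^2}{12}\le J<\frac{zB}{2}.\label{eq:J}
\end{align}
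We also need two known inequalities. The first is a hyperbolic inequality of Wilker type~\cite{NS}, and the second is a form of S\'andor's inequality between the identric, logarithmic, and arithmetic means~\cite{Sandor}. We include short proofs.

\begin{lemma}[Two Hyperbolic Inequalities]\label{lem:hyp}
For $d>0$,
\begin{align}
B+wB^2\ge2\qquad\text{and}\qquad e^{1-B}\cosh d\le\frac{2B}{B+1}.
\end{align}
\end{lemma}
\begin{proof}
The first follows from
\begin{align*}
(B+wB^2-2)\sinh^2d=\frac d2\sinh2d+d^2+1-\cosh2d=\sum_{n\ge2}\Big(\frac n2-1\Big)\frac{(2d)^{2n}}{(2n)!}.
\end{align*}
For the second, the derivative of $\sinh d\,(\cosh d)^{-1/3}$ is $\frac23(\cosh d)^{2/3}+\frac13(\cosh d)^{-4/3}$, which is at least one by the arithmetic-geometric mean inequality. This gives Lazarevi\'c's inequality $wB^3=d^3\cosh d/\sinh^3d\le1$. The function $\log\frac{2B}{B+1}+B-1-\log\cosh d$ tends to zero as $d\to0$. Since $B'=(1-wB)\coth d$, its derivative equals $(1-wB^3)\coth d/[B(B+1)]\ge0$.
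\end{proof}

\begin{lemma}[Single-Node Inequality]\label{lem:key}
Let $0\le\theta\le1$ and $S>|d|$. Set $h=S-1+\theta$ and
\begin{align}
s=e^{-h}\cosh d,\qquad r=e^h(S\cosh d-d\sinh d)+\theta s.\label{eq:sr}
\end{align}
Then
\begin{align}
W=d\tanh d-rs\tanh^2d+2(r-1)(r-s)\ge0,\label{eq:W}
\end{align}
and the inequality is strict if $d\ne0$.
\end{lemma}
\begin{proof}
Since $W$ is even and continuous in $d$, it suffices to prove $W>0$ for $d>0$. Note that $S>d>zB$, so $r>0$. With $\xi=rs-B$ we have
\begin{align*}
W=-z\xi+2(r-1)(r-s).
\end{align*}

Suppose first that $h\le0$. Using $e^h\le e^{-h}$, $e^{-h}(1+h)\le1$, and $Be^{-h}\ge1$, we find
\begin{align*}
\frac{r}{\cosh d}=e^h(S-zB)+\theta e^{-h}\le e^{-h}(1+h-zB)\le1-z.
\end{align*}
Hence $r\le\sqrt{1-z}\le1-z/2$, while $s>1$. Also $s-r\ge rs-1$, because $(1+s)(1-r)\ge0$. It follows that $2(1-r)(s-r)\ge z(s-r)\ge z(rs-1)$, and so $W\ge z(B-1)>0$.

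Suppose now that $h>0$. From \eqref{eq:sr},
\begin{align*}
wrs=S-zB+\theta ws^2=1-\log s-J-\theta(1-ws^2).
\end{align*}
Since $ws^2=e^{-2h}<1$ and $0\le\theta\le1$, this gives
\begin{align}
ws^2-\log s-J\le wrs\le1-\log s-J.\label{eq:sandwich}
\end{align}
Let $r_1=(B+1)/2$ and $s_1=2B/(B+1)$, so that $r_1>s_1>1$ and $r_1s_1=B$. The upper bound in \eqref{eq:sandwich} reads $\log s\le1-B+\log\cosh d-w\xi$. By Lemma~\ref{lem:hyp},
\begin{align}
s\le s_1e^{-w\xi},\qquad r=\frac{B+\xi}{s}\ge\Big(r_1+\frac{\xi}{s_1}\Big)e^{w\xi}.\label{eq:compare}
\end{align}
If $\xi<0$ and $r$ is not strictly between $1$ and $s$, then $W>0$ at once. Three cases remain.

{\it Case 1: $\xi\ge0$.} Put $\kappa=1/s_1+wr_1$. We have
\begin{align*}
r_1e^{w\xi}-s_1e^{-w\xi}=(r_1-s_1)\cosh(w\xi)+(r_1+s_1)\sinh(w\xi)\ge r_1-s_1+(r_1+s_1)w\xi.
\end{align*}
Therefore \eqref{eq:compare} gives
\begin{align*}
r-1\ge r_1-1+\kappa\xi,\qquad r-s\ge r_1-s_1+(\kappa+ws_1)\xi.
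\end{align*}
We multiply these bounds and keep only the term linear in $\xi$. Using $2(r_1-1)=B-1$ and $2(2r_1-1-s_1)=(B-1)s_1$, we obtain
\begin{align*}
2(r-1)(r-s)&>\xi(B-1)(s_1\kappa+ws_1)=\xi(B-1)(1+wB+ws_1)\\
&\ge\xi\,[B-1+w(B^2-1)]\ge\xi(1-w)=z\xi,
\end{align*}
where the last inequality is Lemma~\ref{lem:hyp}. Thus $W>0$.

{\it Case 2: $\xi<0$ and $s<r<1$.} We claim that $r\ge e^{-J}$. This is clear if $s\ge e^{-J}$. Otherwise $s<e^{-J}<1$, and the lower bound in \eqref{eq:sandwich} gives
\begin{align*}
r\ge s+\frac{\log(e^{-J}/s)}{ws}\ge s+\log(e^{-J}/s)\ge e^{-J}.
\end{align*}
By \eqref{eq:J}, $2(1-r)\le2J<zB$. Also $0<r-s\le1-rs$. Hence $2(1-r)(r-s)<zB(1-rs)\le z(B-rs)$, and $W>0$.

{\it Case 3: $\xi<0$ and $1<r<s$.} Put $\eta=1-1/r\in(0,1)$ and $v=wrs$. By \eqref{eq:compare} and $s_1^2<B$,
\begin{align*}
\log\frac sr=\log\frac{s^2}{rs}<\log\frac{B}{rs}+2w|\xi|\le\frac{(1+2v)|\xi|}{rs}.
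\end{align*}
Since $s-r\le s\log(s/r)$, we get $2(r-1)(s-r)<2\eta(1+2v)|\xi|$. It remains to show that $2\eta(1+2v)\le z$.

From $rs>r^2$ we have
\begin{align}
1-z\le v(1-\eta)^2.\label{eq:c3a}
\end{align}
From \eqref{eq:J}, \eqref{eq:sandwich}, and $\log s>-\log(1-\eta)\ge\eta+\eta^2/2$ we have
\begin{align}
2v+z+2\eta-2\le-\eta^2-z^2/6.\label{eq:c3b}
\end{align}
These imply $z\ge1-v+v\eta$ and $1-v\ge\eta+z/2$, respectively. Consequently $z\ge2\eta$, and then $1-v\ge2\eta$. If $v>1/2$, it follows that $z\ge5\eta/2$, so $(2v-1)\eta^2\le\eta^2\le z^2/6$. The bound $(2v-1)\eta^2\le z^2/6$ is trivial if $v\le1/2$. Using \eqref{eq:c3a} and then \eqref{eq:c3b}, we conclude that
\begin{align*}
2\eta(1+2v)&=2\eta+2v+2v\eta^2-2v(1-\eta)^2\\
&\le2\eta+2v+2v\eta^2-2+2z\le z+(2v-1)\eta^2-z^2/6\le z,
\end{align*}
as required.
\end{proof}

\subsection{The Exact Threshold for Negative Bias}\label{sec:04:02}

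We can now show that the linear threshold $\alpha_p$ is also the global one.

\begin{theorem}[Global Stability for Negative Bias]\label{thm:neg}
Consider the walk of Def.~\ref{def:walk} on a regular network, with $\alpha\le0$. The uniform state is globally stable if and only if
\begin{align}
\alpha\ge\alpha_p=-\frac{1}{1-\mu_N}.
\end{align}
If $\alpha<\alpha_p$, then the open set $\{E<E(\pu)\}$ has $\pu$ in its closure, and every orbit starting in it converges to an orbit of period exactly two. The largest distance from $\pu$ to a periodic point tends to zero as $\alpha\uparrow\alpha_p$.
\end{theorem}
\begin{proof}
For $\alpha=0$, global stability follows from Proposition~\ref{prop:limits} and Corollary~\ref{cor:crit}. Let $a=-\alpha$ satisfy $0<a\le1/(1-\mu_N)$, and suppose that $F(\bm{x})=\bm{y}$ and $F(\bm{y})=\bm{x}$. The positive vectors $\bm{X}=aN\bm{x}$ and $\bm{Y}=aN\bm{y}$ both have mean $a$. By \eqref{eq:cycle}, for some $\gamma>0$,
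\begin{align}
X_i=\gamma e^{-Y_i}\sum_jP_{ij}e^{-X_j},\qquad Y_i=\gamma e^{-X_i}\sum_jP_{ij}e^{-Y_j}.\label{eq:XY}
\end{align}
Averaging the first equation over $i$ and applying Jensen's inequality with weights $P_{ij}/N$ gives $a\ge\gamma e^{-2a}$. The positive solution $a_0$ of $a_0e^{2a_0}=\gamma$ thus satisfies $a_0\le a\le1/(1-\mu_N)<1$. Set
\begin{align}
\theta=1-a_0,\qquad Q=a_0P+\theta I.
\end{align}
The matrix $Q$ is symmetric, $Q\bm{1}=\bm{1}$, and its eigenvalues $1-a_0(1-\mu_j)$ lie in $[0,1]$. Hence $Q$ and $Q(I-Q)$ are positive semidefinite.

Write $X_i=S_i+d_i$ and $Y_i=S_i-d_i$, so that $S_i>|d_i|$. Let $h_i=S_i-a_0=S_i-1+\theta$, and put $G_i=e^{a_0-X_i}=e^{-h_i-d_i}$ and $H_i=e^{a_0-Y_i}=e^{-h_i+d_i}$. Then \eqref{eq:XY} becomes
\begin{align}
(Q\bm{G})_i=(S_i+d_i)e^{h_i-d_i}+\theta G_i,\qquad(Q\bm{H})_i=(S_i-d_i)e^{h_i+d_i}+\theta H_i.\label{eq:GH}
\end{align}
Define $\bm{s}=(\bm{H}+\bm{G})/2$, $\bm{\delta}=(\bm{H}-\bm{G})/2$, and $\bm{r}=Q\bm{s}$. Adding the two equations in \eqref{eq:GH} shows that $s_i$ and $r_i$ are given by \eqref{eq:sr}. We have $\delta_i=s_i\tanh d_i$, and subtracting the two equations gives
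\begin{align*}
(Q\bm{\delta})_i=e^{h_i}(S_i\sinh d_i-d_i\cosh d_i)+\theta\delta_i=r_i\tanh d_i-d_i/s_i.
\end{align*}
Thus $d_i\tanh d_i-r_is_i\tanh^2d_i=-\delta_i(Q\bm{\delta})_i$. Moreover, $\bm{r}-\bm{1}=Q(\bm{s}-\bm{1})$ and $\bm{r}-\bm{s}=-(I-Q)(\bm{s}-\bm{1})$. Summing the quantity $W$ of \eqref{eq:W} over the nodes therefore yields
\begin{align}
\sum_{i=1}^NW_i=-\bm{\delta}^TQ\bm{\delta}-2(\bm{s}-\bm{1})^TQ(I-Q)(\bm{s}-\bm{1})\le0.
\end{align}
By Lemma~\ref{lem:key}, every $d_i$ vanishes, so $\bm{x}=\bm{y}$. This fixed point is $\pu$ by Proposition~\ref{prop:limits}, and Corollary~\ref{cor:crit} gives global stability.

Now let $\alpha<\alpha_p$. Differentiating $\partial_jE=\phi_j+1$ shows that the Hessian of $E$ at $\pu$ is $N[I-\alpha P-\alpha DF(\pu)]$. By \eqref{eq:jac}, on an eigenvector of $P$ for $\mu_N$ it has the eigenvalue
\begin{align*}
N[1-\alpha(1+\mu_N)][1+\alpha(1-\mu_N)]<0.
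\end{align*}
This eigenvector is orthogonal to $\bm{1}$, and $\nabla E(\pu)$ is a multiple of $\bm{1}$. Hence there are points of $\Delta$ arbitrarily near $\pu$ with $E<E(\pu)$. Since $E$ is non-increasing along orbits, no orbit starting in $\{E<E(\pu)\}$ converges to $\pu$, which is the only fixed point. By Theorem~\ref{thm:conv}, its limit has period exactly two.

Finally, every periodic point solves $F^2(\bm{p})=\bm{p}$ by Theorem~\ref{thm:conv}. Any accumulation point of such solutions as $\alpha\uparrow\alpha_p$ solves the same equation at $\alpha_p$, and so equals $\pu$. Compactness of $\Delta$ gives the last assertion.
\end{proof}

\begin{remark}
By \eqref{eq:thresholds}, the uniform state is globally stable for $-1/2\le\alpha\le0$ on every regular network, of any size. Long odd cycles, for which $\mu_N\to-1$, show that the constant $-1/2$ is optimal. The proof of Theorem~\ref{thm:neg} applies unchanged to weighted networks with equal weighted degrees and no self-loops.
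\end{remark}

\section{Localization, Hysteresis, and Multistability}\label{sec:05}

For positive bias every orbit converges to a fixed point, and the question is when non-uniform ones appear. We construct localized patterns (subsection~\ref{sec:05:01}) and then show that, asymptotically, no pattern can appear earlier (subsection~\ref{sec:05:02}).

\subsection{Localized Patterns}\label{sec:05:01}

The simplest patterns simulated in~\cite{S22} place nearly all walkers on the two ends of one link. We formalize this as follows.

\begin{definition}[Trapping Link]\label{def:trap}
Let $\beta>3$. A link $\{i,j\}$ is trapping if there is a non-empty open set $\mathcal{T}\subset\Delta$ with $F(\mathcal{T})\subset\mathcal{T}$ such that every orbit in $\mathcal{T}$ converges to a fixed point with $p_i,p_j\ge\frac12(1-1/\beta)$.
\end{definition}

Since $\frac12(1-1/\beta)>1/3$, these fixed points are not uniform, and the sets $\mathcal{T}$ of different links are disjoint.

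\begin{proposition}[Localization on Every Link]\label{prop:trap}
On a regular network, every link is trapping if $\beta>3$ and
\begin{align}
\beta\left[(M+1)e^{1-\beta}+2(k+1)e^{(1-\beta)/2}\right]<1.\label{eq:trap}
\end{align}
\end{proposition}
\begin{proof}
Label the given link $\ell_0=\{1,2\}$. For a probability vector $\bm{\rho}$ on the links, let
\begin{align*}
\bar p_i=\frac12\sum_{\ell\ni i}\rho_\ell,\qquad\Phi(\bm{\rho})=\sum_\ell\rho_\ell\log\frac{\rho_\ell}{2}-\beta\sum_i\bar p_i^{\,2}.
\end{align*}
Let $\bm{\rho}$ be any minimizer of $\Phi$ subject to $\rho_{\ell_0}\ge1-1/\beta$, and let $\Phi_*$ be the minimum. We first show that the constraint is not active.

All entries of $\bm{\rho}$ are positive, since $\rho\log\rho$ has slope $-\infty$ at zero. Put $u_i=\beta\bar p_i$ and $f_i=e^{u_i}$. For $\ell=\{i,j\}$ we have $\partial\Phi/\partial\rho_\ell=1+\log[\rho_\ell/(2f_if_j)]$. Moving mass from $\ell$ to $\ell_0$ respects the constraint, so minimality gives
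\begin{align}
\rho_\ell\le\rho_{\ell_0}\frac{f_if_j}{f_1f_2}\le\frac{f_if_j}{f_1f_2}.\label{eq:kkt}
\end{align}
The constraint implies $u_1,u_2\ge(\beta-1)/2$ and $\sum_{i\ge3}u_i\le1$. We now use $e^u\le1+2u$ for $0\le u\le1$. Over the $M-2k+1$ links that avoid nodes $1$ and $2$, the products $f_if_j$ sum to at most $M+1$. Over the $k-1$ other neighbors of node $1$, the values $f_j$ sum to at most $k+1$, and likewise for node $2$. Summing \eqref{eq:kkt} over $\ell\ne\ell_0$ gives
\begin{align*}
1-\rho_{\ell_0}\le(M+1)e^{1-\beta}+2(k+1)e^{(1-\beta)/2}<1/\beta.
\end{align*}

All partial derivatives of $\Phi$ at $\bm{\rho}$ are therefore equal, so $\rho_{\{i,j\}}=2cf_if_j$ for some $c>0$. Then $\bar p_j=cf_jZ_j(\bar{\bm{p}})$, and hence
\begin{align}
q_{ij}(\bar{\bm{p}})=q_{ji}(\bar{\bm{p}})=\rho_{\{i,j\}}/2\qquad\text{for every link }\{i,j\}.\label{eq:realize}
\end{align}

We next transfer this to the dynamics. For $\bm{p}\in\Delta$ define $\rho_{\{i,j\}}(\bm{p})=q_{ij}(\bm{p})+q_{ji}(\bm{p})$. The corresponding vector $\bar{\bm{p}}$ is $(\bm{p}+F(\bm{p}))/2$. By \eqref{eq:E} and convexity,
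\begin{align}
E(\bm{p})=\sum_{i,j}q_{ij}(\bm{p})\log q_{ij}(\bm{p})-\beta\,\bm{p}\cdot F(\bm{p})\ge\Phi(\bm{\rho}(\bm{p}))+\frac\beta4\|\bm{p}-F(\bm{p})\|_2^2,\label{eq:EPhi}
\end{align}
with equality when $q(\bm{p})$ is symmetric. Let $\Omega$ be the compact set where $\rho_{\ell_0}(\bm{p})\ge1-1/\beta$, and let $\Omega'$ be the open set where this inequality is strict. By \eqref{eq:realize} and \eqref{eq:EPhi}, the minimum of $E$ on $\Omega$ is $\Phi_*$. If $\bm{p}\in\Omega$ attains it, then \eqref{eq:EPhi} shows that $F(\bm{p})=\bm{p}$ and that $\bm{\rho}(\bm{p})$ is a constrained minimizer of $\Phi$. Every such $\bm{p}$ thus lies in the open set $\Omega'\cap F^{-1}(\Omega')$.

By compactness, this open set contains $\mathcal{T}=\{\bm{p}\in\Omega:E(\bm{p})<\Phi_*+\epsilon\}$ for small $\epsilon>0$. Then $\mathcal{T}$ is non-empty and open, and $F(\mathcal{T})\subset\mathcal{T}$ by \eqref{eq:twostep}. By Proposition~\ref{prop:limits}, each orbit in $\mathcal{T}$ converges to a fixed point $\bm{p}\in\Omega$. At such a point, $p_1,p_2\ge\rho_{\ell_0}(\bm{p})/2\ge\frac12(1-1/\beta)$.
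\end{proof}

\begin{remark}
The left side of \eqref{eq:trap} decreases in $\beta$ for $\beta>2$. For $N=64$ and $k=8$, the bound $e^{-11/2}<0.0041$ shows that \eqref{eq:trap} holds at $\beta=12$. All $256$ links are therefore trapping for $\alpha\ge3/16=0.1875$. For a ring with these parameters, the simulations in~\cite{S22} place the lower end of the hysteresis loop near $\alpha=0.16$.
\end{remark}

\subsection{The Threshold for Positive Bias}\label{sec:05:02}

Asymptotic notation below refers to $N\to\infty$ and, unless stated otherwise, is uniform over regular networks. We write $j\sim i$ if $j$ and $i$ are neighbors.

\begin{lemma}[Bias Required for a Pattern]\label{lem:lower}
If $\beta>0$ and the walk on a regular network has a non-uniform fixed point, then
\begin{align}
\beta\ge2\log(k\log M)-O(1).\label{eq:low1}
\end{align}
If also $k\le N/\log N$, then
\begin{align}
\beta\ge\log(M\log M)+1-o(1).\label{eq:low2}
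\end{align}
\end{lemma}
\begin{proof}
We may assume $\beta\le3\log N$, since otherwise both bounds hold for large $N$. Let $\bm{p}$ be the fixed point and $u_i=\beta p_i$. By \eqref{eq:cycle}, for some $c>0$,
\begin{align}
u_i=c\,e^{u_i}\sum_{j\sim i}e^{u_j},\qquad\sum_iu_i=\beta.\label{eq:u}
\end{align}
In particular $u_i\ge ck$ for all $i$, so $c\le\beta/(Nk)$.

We first show that the largest entry, say $U=u_1$, is large. Let $L<U$ be the smallest entry. By \eqref{eq:u}, $Ue^{-2U}\le ck\le Le^{-2L}$. Since $ue^{-2u}$ is strictly increasing on $[0,1/2]$, we have $U>1/2$. Convexity gives $e^{u_j}\le1+u_je^U/U\le1+2u_je^U$. With $\zeta=\beta e^U/\sqrt{Nk}$, it follows that
\begin{align*}
\frac12<U\le\frac{\beta e^U}{Nk}\,(k+2\beta e^U)\le\zeta+2\zeta^2.
\end{align*}
Hence $\zeta>1/4$, and
\begin{align}
U\ge U_0:=\log\frac{\sqrt{Nk}}{12\log N}=\left(\tfrac12-o(1)\right)\log M.
\end{align}

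Let $R=\sum_{j\sim1}u_j$. Each neighbor $j$ of node $1$ satisfies $u_j\ge ce^{u_j}(e^U+k-1)$, and $c\sum_{j\sim1}e^{u_j}=Ue^{-U}$. Thus $R\ge U+(k-1)Ue^{-U}$, and
\begin{align*}
\beta\ge U+R\ge2U+(k-1)U_0e^{-U}\ge2\log\frac{(k-1)U_0}{2}+2,
\end{align*}
where the last step minimizes over real $U$. This proves \eqref{eq:low1}.

Now let $k\le N/\log N$ and put $T=U+R\ge2U$. Since $e^u-1$ is superadditive on $[0,\infty)$, we have $\sum_{j\sim1}e^{u_j}\le e^R+k$. Hence $U\le c(e^T+ke^{T/2})$. The $N-k-1$ nodes other than node $1$ and its neighbors each have $u_i\ge ck$, so
\begin{align}
\beta\ge T+\frac{(N-k-1)k\,U_0}{e^T+ke^{T/2}}.\label{eq:T}
\end{align}
If $e^T\le Nk$, the denominator is at most $2Nk$. Then $\beta\ge(\frac52-o(1))U_0=(\frac54-o(1))\log M$, which implies \eqref{eq:low2}. If $e^T>Nk$, then $ke^{T/2}\le e^T\sqrt{k/N}=o(e^T)$, and \eqref{eq:T} gives
\begin{align*}
\beta\ge T+(1-o(1))\,e^{-T}M\log M.
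\end{align*}
Since $T+Ke^{-T}\ge\log K+1$ for every $K>0$, we again obtain \eqref{eq:low2}.
\end{proof}

Let $\alpha_g$ be the infimum of the values $\alpha\ge0$ at which the uniform state is not globally stable. Let $\alpha_{\text{loc}}$ be the infimum of the values $a\ge3/N$ such that every link is trapping for all $\alpha>a$. Clearly $\alpha_g\le\alpha_{\text{loc}}$. These two thresholds nearly coincide.

\begin{theorem}[Global Stability for Positive Bias]\label{thm:pos}
Consider the walk of Def.~\ref{def:walk} on regular networks. Uniformly in the network, both $N\alpha_g$ and $N\alpha_{\text{loc}}$ are of the form
\begin{align}
\log\left(M\log M+k^2\log^2M\right)+O(1).\label{eq:all}
\end{align}
Along any sequence of regular networks with $k=o(N/\log N)$, both are of the form
\begin{align}
\log M+\log\log M+1+o(1).\label{eq:sharp}
\end{align}
\end{theorem}
\begin{proof}
Let $\Lambda=\log(M\log M+k^2\log^2M)$. The ratio of the second summand to the first is $2k(\log M)/N$, and $N\le M\le N^2$. Hence $\Lambda=\log(M\log M)+O(1)$ when $k\le N/\log N$, and $\Lambda=2\log(k\log M)+O(1)$ otherwise. If $k=o(N/\log N)$, then $\Lambda=\log(M\log M)+o(1)$.

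By Proposition~\ref{prop:limits} and Corollary~\ref{cor:crit}, global stability can fail at $\alpha\ge0$ only if there is a non-uniform fixed point. Lemma~\ref{lem:lower} thus gives both lower bounds on $N\alpha_g$.

For the upper bounds on $N\alpha_{\text{loc}}$, take $\beta=\Lambda+C$ with $C$ fixed. Since $k^2\le2M$, we have $\beta/\log M\to1$. Using $2(k+1)\le3k$, the left side of \eqref{eq:trap} is at most
\begin{align*}
(1+o(1))\left[e^{1-C}+3e^{(1-C)/2}\,\omega\right],\qquad\text{where}\qquad\omega=e^{-\Lambda/2}k\log M\le1.
\end{align*}
For $C=4$ this is less than one for large $N$. If $k=o(N/\log N)$, then $\omega\to0$ and any $C>1$ suffices. Condition~\eqref{eq:trap} persists for all larger $\beta$, so Proposition~\ref{prop:trap} gives both upper bounds.
\end{proof}

\begin{corollary}[Hysteresis on All Large Regular Networks]
On every sufficiently large regular network $\alpha_{\text{loc}}<\alpha_t$, and $\alpha_{\text{loc}}/\alpha_t=O((\log N)/N)$. For $\alpha_{\text{loc}}<\alpha<\alpha_t$, the linearly stable uniform state coexists with $M$ disjoint open sets of initial conditions, each of which localizes on a different link.
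\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:pos} with the bound $\alpha_t>1/2$ in \eqref{eq:thresholds}.
\end{proof}

\section{Discussion}\label{sec:06}

We have shown that the exponentially biased walk on a primitive undirected network dissipates the function $E$, and that each orbit converges to period one or two. Attraction between walkers can produce many fixed points but no sustained oscillation, while repulsion can produce oscillation but no second fixed point. On regular networks, the two ends of the linear stability interval found in~\cite{S22} therefore play different roles. The period-doubling point $\alpha_p$ is the exact boundary of global stability, and oscillations emerge from it continuously. By contrast, on large networks global stability is lost long before $\alpha_t$. To the accuracy of Theorem~\ref{thm:pos}, this happens at a value that depends only on $N$ and $k$, so rings and their degree-preserving rewirings share the same threshold.

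Several questions remain open. We have identified the constant term in \eqref{eq:all} only for degrees $o(N/\log N)$, and we have not classified the patterns with several localized spots. On heterogeneous networks with negative bias the fixed point is still unique, but we do not know whether its linear stability implies its global stability. Finally, the cancellation in Lemma~\ref{lem:diss} uses the exponential form of the bias, so deciding whether Theorem~\ref{thm:conv} holds for other monotonic bias functions will need a different argument.

\end{document}
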